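# Strange Nonchaotic Attractors in the Critical Harper Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Harper map at critical coupling has a unique invariant graph for every irrational frequency and every energy in the spectrum. Apart from at most countably many energies, this graph is a Strange Nonchaotic Attractor (SNA). Its Lyapunov exponent is zero, and for almost every frequency it attracts orbits at a power-law rate along times of density one. The proof combines an exact renormalization of the linear skew-product with estimates for subharmonic functions.

---

Quasi-periodic forcing can produce attractors that are geometrically complicated although the motion on them is not chaotic [1]. In the rigorous theory of these *Strange Nonchaotic Attractors* (SNA), attraction comes from a negative Lyapunov exponent [2–5]. Haro and Puig [6] showed in this way that a Harper map with coupling $|b|>2$ has an SNA exactly when its energy is in the spectrum. At the critical coupling $|b|=2$ the exponent vanishes on the spectrum [7], and their argument gives nothing. They proposed this case as a candidate for an SNA with slower attraction, such as a power law.

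The purpose of this Letter is to prove that such attractors exist. By an SNA we mean an invariant measurable graph that cannot be made continuous on any interval by a change on a null set, and that attracts almost every orbit along a set of times of density one.

The argument has three ingredients: (a) a renormalization that keeps the *Harper cocycle* in a fixed compact family; (b) a bound on the Riesz mass of the renormalizing changes of variables; (c) a proof that products of these changes of variables grow exponentially.

Datta, Jäger, Keller and Ramaswamy [8] examined typical orbits of the critical map and concluded that its dynamics is parabolic. In Thieullen's classification [9] this is the case of a single invariant graph. We know of no earlier proof for all energies and frequencies, and of no earlier rate of attraction. Recent work on invariant metrics [10] bears on the competing elliptic case, and power-law lower bounds for particular solutions appear in [11]. We use neither.

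Ingredient (a) is a version of the monodromization of Buslaev and Fedotov [12], who showed that trigonometric polynomial matrices keep their order under renormalization. We write it for commuting pairs, as in [13], and factor long products in the spirit of [14]. The use of complex phases goes back to Herman [2] and Avila [15], and Lemma 8 adapts an argument of Furstenberg [16].

The *Harper map* is
$$y_{n+1}=\frac1{a-b\cos 2\pi\theta_n-y_n},\qquad \theta_{n+1}=\theta_n+\omega \pmod 1, \tag{1}$$
with $y\in\overline{\mathbb R}=\mathbb{RP}^1$, $\theta\in\mathbb T=\mathbb R/\mathbb Z$ and $\omega\in(0,1)$ irrational. It is the projective action of the cocycle $(\omega,A)$, where
$$A(\theta)=\begin{pmatrix}a-b\cos2\pi\theta&-1\\1&0\end{pmatrix}. \tag{2}$$
Let $\Sigma$ be the spectrum of the *Harper operator* $x_{n+1}+x_{n-1}+b\cos(2\pi\theta_n)x_n$. Then $a\in\Sigma$ if and only if $(\omega,A)$ is not uniformly hyperbolic [17].

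We measure the distance between lines by $\angle(v,v')=|\det(v,v')|/(|v||v'|)$. Let $\kappa(n)$ be the number of continued fraction denominators of $\omega$ that do not exceed $n$.

**Theorem.** *There is an absolute constant $\gamma>0$ such that the following holds for $|b|=2$, every irrational $\omega$ and every $a\in\Sigma$.*

*(i) (Nonchaotic.) The Harper map has exactly one invariant probability measure, and it is carried by the graph of a measurable function $y^*$. Thus $y^*$ is the only measurable invariant graph, up to null sets.*

*(ii) (Attractor.) For almost every $\theta_0$ and every $y_0$,*
$$\angle\big(y_n,y^*(\theta_n)\big)\le e^{-\gamma\kappa(n)}$$
*for all $n$ in a set of density one. For almost every $\omega$ the right side is at most $n^{-\gamma/2}$ for large $n$.*

*(iii) (Strange.) Suppose that the integrated density of states at $a$ is not in $\mathbb Z+\omega\mathbb Z$, which excludes at most countably many $a\in\Sigma$. Then on no interval is $y^*$ almost everywhere equal to a continuous function. At the remaining energies the same holds with "real analytic" in place of "continuous".*

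*(iv) (Sharpness.) If $\omega$ has bounded partial quotients, the bound in (ii) is a power law, and attraction is no faster than a power law. Any two orbits with the same $\theta_0$ satisfy $\angle(y_n,y_n')\ge(2n)^{-C(\omega)}\angle(y_0,y_0')$ for all $n\ge1$.*

Throughout, $c$ and $C$ denote absolute constants and $|E|$ is Lebesgue measure. A function is *real* if it is real on $\mathbb R$. We write $M^{(n)}$ for the iterates of a cocycle $(\alpha,M)$, and $\mathsf R_\phi$ for the rotation by $\phi$. We use two standard facts on subharmonic functions [18].

- If $u$ is subharmonic near a closed disc, then $u=h-p$ on the disc, where $h$ is harmonic, $p\ge0$, and $\iint p$ is at most a constant times the Riesz mass of $u$ in the disc.
- (Harnack.) If $u\le0$ is subharmonic in a domain, its $L^1$ norm on a compact rectangle or segment is at most a constant times $|u(\zeta_*)|$, for every $\zeta_*$ in a given compact set.

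We begin with the compact family. Call
$$M(\zeta)=\hat M_{-1}e^{-2\pi i\zeta}+\hat M_0+\hat M_1e^{2\pi i\zeta}$$
*admissible* if it is real, $\det M\equiv1$, $|\operatorname{tr}\hat M_{-1}|=1$, and the loop $M|_{\mathbb T}$ is null-homotopic in $SL(2,\mathbb R)$. The matrix (2) is admissible when $|b|=2$.

**Lemma 1.** *There is $K_0$ with the following property. If $M$ is admissible and $(\alpha,M)$ is not uniformly hyperbolic, then $\Theta(\zeta+\alpha)^{-1}M(\zeta)\Theta(\zeta)$ is admissible and bounded by $K_0$ on $\mathbb R$ for some $\Theta=g_1\mathsf R_{\epsilon\pi\zeta}g_2$, with $g_1,g_2\in SL(2,\mathbb R)$ and $\epsilon\in\{0,\pm1\}$.*

*Proof.* Write $M=\hat M_0+X$, so that $X(\zeta+\frac12)=-X(\zeta)$. Separating the even and odd parts of $\det M=1$ gives $\operatorname{tr}(X\operatorname{adj}\hat M_0)=0$ and $\det X=1-\det\hat M_0$. If $\det\hat M_0\le0$, then $s\hat M_0+X$, $0\le s\le1$, deforms $M$ through invertible matrices to the loop $X$, which has odd degree. Hence $\det\hat M_0>0$.

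The matrix $X\hat M_0^{-1}$ is traceless and has constant determinant. So its cosine and sine coefficients are orthogonal and of equal length for the form $-\det$, which has signature $(2,1)$ on traceless matrices. They are therefore either null and proportional, or both spacelike.

In the null case, a constant conjugation brings $M$ to
$$\pm\begin{pmatrix}a'-2\cos(2\pi\zeta+c_1)&-1\\1&0\end{pmatrix}.$$
Here $|a'|\le4$, since otherwise the cocycle is uniformly hyperbolic.

In the spacelike case, a constant conjugation gives
$$M=\mathsf R_\phi\operatorname{diag}(e^s,e^{-s})\mathsf R_{-\phi}\,G,\qquad \phi=\pm\pi\zeta+c_1,\quad s>0,$$
with $G\in SL(2,\mathbb R)$ constant. If $\|G\|=e^{s'}$, the trace condition reads $\sinh s\,\sinh s'=1$. Conjugating by $\mathsf R_{\pm\pi\zeta}$ and then by a constant gives the same form with $s$ and $s'$ exchanged. So we may assume $\sinh s'\ge1$, and then $e^s-1\le6/\|G\|$.

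After a rotation,
$$G=\begin{pmatrix}x&u\\u'&x\end{pmatrix},\qquad |u|\ge|u'|.$$
Put $\Lambda=\max(1,|x|)$, so that $|uu'|\le\Lambda^2$. A diagonal $g$ with $\|g\|^2=\max(1,|u|/\Lambda)\le\|G\|/\Lambda$ makes every entry of $\tilde G=g^{-1}Gg$ at most $\Lambda$ in modulus. Then $\|g^{-1}Mg-\tilde G\|\le12$, while $\operatorname{tr}\tilde G=2x$. If $\Lambda$ were large, the cone criterion would give uniform hyperbolicity. Hence $\Lambda\le C$. ∎

Let $\mathcal K$ be the set of admissible matrices bounded by $K_0$ on $\mathbb R$, with $K_0$ enlarged so that $\mathcal K$ contains (2) for $|b|=2$, $|a|\le4$. It is compact and invariant under shifts of $\zeta$.

For $M\in\mathcal K$ and $W=e^{2\pi i\zeta}$ we have $WM=\hat M_{-1}+O(W)$, and the eigenvalues of $\hat M_{-1}$ have moduli $1$ and $0$. So the graph transforms of $M$ and of $M^{-1}$ are uniform contractions on a fixed disc around $W=0$. This gives an absolute $R_0$ such that, for every $\alpha\in\mathbb R$ and $\operatorname{Im}\zeta>R_0$,
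$$M(\zeta)U(\zeta)=U(\zeta+\alpha)\operatorname{diag}\big(\lambda(\zeta),\lambda(\zeta)^{-1}\big),\qquad \lambda=(\operatorname{tr}\hat M_{-1})\,e^{-2\pi i\zeta+\varphi(\zeta)}. \tag{3}$$
Here $U$ and $\varphi$ are holomorphic in $W$, including at $W=0$. Moreover $\det U=1$, $\|U\|\le C$, $|\varphi|+|\varphi'|\le C|W|$ and $|\lambda|\ge e$.

**Lemma 2.** *Let $M\in\mathcal K$, $\alpha\in\mathbb R$ and $N\ge1$. There is no holomorphic $N$-periodic map $\ell:\mathbb C\to\mathbb{CP}^1$ with $M^{(N)}(\zeta)\ell(\zeta)=\ell(\zeta+N\alpha)$ such that $\ell(\mathbb R)$ lies in $\mathbb{RP}^1$ or avoids it.*

*Proof.* Span $\ell$ by a zero-free entire $N$-periodic vector $v$. Then $M^{(N)}(\zeta)v(\zeta)=g(\zeta)v(\zeta+N\alpha)$, with $g$ entire, periodic and zero-free. The winding number of $g$ is the same on all horizontal lines. Applying (3) to a nonzero component of $U^{-1}v$ on a high line shows that it is $\pm N^2$.

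If $\ell(\mathbb R)$ is real, then $\bar v=\phi v$ on $\mathbb R$ with $\phi$ periodic. So $\bar g/g=\phi(\zeta)/\phi(\zeta+N\alpha)$, and the winding number is zero. Otherwise $\ell=[u:1]$ on $\mathbb R$, with $u$ in one open half-plane, and $g$ winds as $m_{21}u+m_{22}$, where $M^{(N)}=(m_{ij})$. Deforming $u$ and $M^{(N)}$ to constants again gives zero. ∎

We now renormalize. For $k\ge1$, let $p_k/q_k$ and $p_k'/q_k'$ be the convergents of $\omega$ with indices $2k$ and $2k+1$. Put $\eta_k=q_k\omega-p_k$ and $\eta_k'=q_k'\omega-p_k'$. For $k=0$ put $(q_0,\eta_0)=(0,1)$ and $(q_0',\eta_0')=(1,\omega-1)$. Then $\eta_{k+1}\le\eta_k/2$ and, dropping the index,
$$-\eta<\eta'<0,\qquad q'\eta-q\eta'=1,\qquad q\eta\le1. \tag{4}$$
The first return of the rotation to $[0,\eta)$ is translation by $\eta'$, after $q'$ steps, or by $\eta+\eta'$, after $q+q'\le2/\eta$ steps. After rescaling, it is the rotation by $\alpha=\eta'/\eta$. We write $z=\theta+i\sigma$.

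**Lemma 3.** *Let $|b|=2$ and $a\in\Sigma$. For each $k\ge1$ there are $M=M_k\in\mathcal K$ and a real entire $B=B_k$, with $\det B=1$, such that*
$$A^{(q)}(z)B(z)=\pm B(z+\eta),\qquad A^{(q')}(z)B(z)=\pm B(z+\eta')M(z/\eta). \tag{5}$$
*Moreover $\|B(z)\|=O(e^{5\pi\sigma/\eta})$ as $\sigma\to+\infty$ with $0\le\theta\le\eta$.*

*Proof.* Apply (3) to $(\omega,A)$. For large $\sigma$,
$$\log\lambda^{(q)}(z)=-2\pi iqz+ic_1+\sum_{j\ge1}g_je^{2\pi ijz},$$
with $c_1$ real. Let $m_j$ be the integer nearest to $j\eta$, and set
$$\chi(z)=-\frac{\pi iqz^2}{\eta}+i\beta z+\sum_{j\ge1}g_j\,\frac{e^{2\pi ijz}-e^{2\pi im_jz/\eta}}{e^{2\pi ij\eta}-1}.$$
The second exponential is omitted for the finitely many $j$ with $m_j=0$. For the other $j$ we have $m_j\ge2j\eta/3$, so the fraction is $O(|z|e^{-4\pi j\sigma/3})$ uniformly in $j$. The series therefore converges for large $\sigma$, and tends to $0$ as $\sigma\to\infty$ with $\theta$ bounded.

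A suitable real $\beta$ with $|\beta|\le\pi/\eta$ gives $e^{\chi(z+\eta)-\chi(z)}=\lambda^{(q)}(z)$. Thus $\Phi=U\operatorname{diag}(e^\chi,e^{-\chi})$ satisfies
$$A^{(q)}(z)\Phi(z)=\Phi(z+\eta),\qquad A^{(q')}(z)\Phi(z)=\Phi(z+\eta')\operatorname{diag}(\lambda',1/\lambda').$$
The function $\lambda'$ is $\eta$-periodic. By (4), with $W=e^{2\pi iz/\eta}$, the product $W\lambda'$ is holomorphic at $W=0$ and has modulus one there.

The solutions of $v(z+\eta)=A^{(q)}(z)v(z)$ are the sections of a rank two bundle over $\{W\in\mathbb C^*\}$. Extend it to the Riemann sphere using the frame $\Phi(z)$ at $0$ and the frame $\overline{\Phi(\bar z)}$ at $\infty$. Its determinant is trivial. By the Birkhoff–Grothendieck theorem it is $\mathcal O(d)\oplus\mathcal O(-d)$ for some $d\ge0$.

The splitting can be chosen invariant under $v\mapsto\overline{v(\bar z)}$. For $d=0$, take a real basis of sections. For $d\ge1$, the subbundle $\mathcal O(d)$ is unique, and its complements form an affine space in which the involution has a fixed point.

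We obtain a real entire $B$ with $\det B=1$ that satisfies the first equation in (5). Near $W=0$,
$$B=\Phi\,H(W)\operatorname{diag}(W^{d/2},W^{-d/2}),$$
with $H$ holomorphic and invertible. Define $M=(m_{ij})$ by the second equation in (5). It is real, entire and $1$-periodic. Its diagonal entries agree, up to constants of modulus one, with those of
$$T=H(We^{2\pi i\alpha})^{-1}\operatorname{diag}(\lambda',1/\lambda')H(W),$$
and $|\operatorname{tr}WT|\to1$ as $W\to0$. So $m_{11},m_{22}=O(W^{-1})$, $m_{12}=O(W^{-1-d})$ and $m_{21}=O(W^{d-1})$, and all entries are real trigonometric polynomials.

If $m_{21}\equiv0$, then $m_{11}$ and $m_{22}$ are constant, which contradicts $|\operatorname{tr}WT|\to1$. Hence $d\le1$. If $d=1$, then $m_{21}$ is a nonzero constant. Multiplying $B$ on the right by the upper unipotent matrix with entry $-m_{22}/m_{21}$ preserves the form of $B$, and makes $m_{22}=0$ and $m_{12}$ constant. In both cases $M$ has degree one and $|\operatorname{tr}\hat M_{-1}|=1$.

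The lift of $A$ to the universal cover of $SL(2,\mathbb R)$ is periodic. Hence the lifts of the two maps in (5) commute, which says that the lift of $M$ is periodic. So $M$ is admissible.

By (5), $(\alpha,\pm M)$ is conjugate to the first return of $(\omega,A)$ to $[0,\eta)$, so it is not uniformly hyperbolic. Replace $B(z)$ by $B(z)\Theta(z/\eta)$, with $\Theta$ from Lemma 1. On the half-strip, $\Phi$ is $O(e^{3\pi\sigma/\eta})$, and each of the two other growing factors is $O(e^{\pi\sigma/\eta})$. ∎

Put $M_0=A$ and $B_0=I$, and call $(\alpha_k,M_k)$ *level* $k$. Any two levels $k<l$ are related in the same way, with
$$\eta=\eta_l/\eta_k,\qquad q=\eta_kq_l-q_k\eta_l,\qquad B(z)=B_k(\eta_kz)^{-1}B_l(\eta_kz),$$
and with $\eta'$, $q'$ defined likewise. Relations (4) and (5) hold, and the growth bound holds with $10\pi$ in place of $5\pi$. We call such a pair a *step*. Within a step we write $(\omega,A)$ for level $k$ and $(\alpha,M)$ for level $l$. The estimates below are uniform over all steps, energies and frequencies.

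Define $Z_j(z)=M^{(j)}(z/\eta)B(z)^{-1}$. For $t\equiv n\omega\pmod1$,
$$Z_j(z+t)A^{(n)}(z)=\pm Z_{j+\eta n-qt}(z). \tag{6}$$
Indeed, for the generators $(n,t)=(q,\eta)$ and $(q',\eta')$ this is (5).

Let $\theta'\in[0,\eta)$ be the point at which the orbit of $\theta$ first enters $[0,\eta)$. This happens at a time $n\le2/\eta$. Set
$$Z(\theta)=B(\theta')^{-1}A^{(n)}(\theta),\qquad \pi(\theta)=\theta'/\eta,\qquad d(\theta)=\log\|Z(\theta)\|.$$
By (6), $Z(\theta)=\pm Z_{j(\theta)}(\theta)$ and $\pi(\theta)\equiv\theta/\eta+j(\theta)\alpha$, for an integer $j(\theta)$ with $|j(\theta)-q\theta|\le2$. Consequently
$$Z(\theta+n\omega)A^{(n)}(\theta)=\pm M^{(J)}(\pi\theta)Z(\theta),\qquad |J-n\eta|\le4, \tag{7}$$
$$|I\cap\pi^{-1}E|\le C\eta|E|\quad\text{for every interval } I\text{ of length }\eta. \tag{8}$$
In particular $|\pi^{-1}E|\le C|E|$. First entries compose, so for $k<l<m$,
$$Z^{k,m}=\pm(Z^{l,m}\circ\pi^{k,l})\,Z^{k,l},\qquad \pi^{k,m}=\pi^{l,m}\circ\pi^{k,l}. \tag{9}$$

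If $\mu_\theta$ are the fibre measures of an invariant measure at level $k$, then $\mu'_\zeta=B(\eta\zeta)^{-1}\mu_{\eta\zeta}$ defines an invariant measure at level $l$. It satisfies $Z_j(\theta)\mu_\theta=\mu'_{\theta/\eta+j\alpha}$.

The matrices $Z$ can be very large, but they have bounded complexity at scale $\eta$. Let $V_\theta(\zeta)=Z_{j(\theta)}(\theta+\eta\zeta)$. For $X\in\{I,e_1,e_2\}$, take the mean of $\log\|V_\theta X\|$ on $|\zeta|=R$ minus its value at $0$. Let $T_R(\theta)$ be the sum of these three nonnegative numbers. It bounds the three Riesz masses in $|\zeta|<R/e$. Since $\log\|V_\theta\|\ge0$, the Poisson formula gives
$$\log\|V_\theta(\zeta)\|\le\frac{R+|\zeta|}{R-|\zeta|}\big(d(\theta)+T_R(\theta)\big),\qquad|\zeta|<R. \tag{10}$$

**Lemma 4.** *For every $R$ there is $C_R$ such that $\int_{\mathbb T}T_R\le C_R$ for every step.*

*Proof.* We may take $R>R_0$ to be an integer. The functions $v_j=\log\|Z_jX\|$ are subharmonic and even in $\sigma$, and
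$$v_{j+q}(z+1)=v_j(z),\qquad|v_{j+1}-v_j|\le C(1+|\sigma|/\eta).$$
The first entry formula and the growth bound on $B$ give $v_j\le C\sigma/\eta+O(1)$ as $\sigma\to\infty$, for $|q\theta-j|\le1$.

Apply (3) to $(\alpha,M)$. For $\sigma>R_0\eta$, let $r_j^\pm$ be the two rows of $U(z/\eta+j\alpha)^{-1}Z_j(z)X$, and put
$$f_j^\pm=\log|r_j^\pm|\mp2\pi(j-q\theta)\sigma/\eta.$$
These functions are subharmonic, and
$$f^\pm_{j+q}(z+1)=f^\pm_j(z),\qquad f^\pm_{j+1}=f^\pm_j\pm\operatorname{Re}\varphi(z/\eta+j\alpha).$$

Take a smooth $\psi\ge0$, supported in $[-1,1]$, whose integer translates sum to $1$. Set $f^\pm=\sum_j\psi(q\theta-j)f_j^\pm$. Locally $f^\pm$ differs from some $f^\pm_j$ by a function whose Laplacian is at most $C\eta^{-2}e^{-2\pi\sigma/\eta}$ in modulus, because $q\le1/\eta$. So for a suitable absolute $C_1$,
$$f=\max(f^+,f^-)+C_1e^{-2\pi\sigma/\eta}$$
is subharmonic and $1$-periodic. Also $|f-v_j|\le C(1+\sigma/\eta)$ for $|q\theta-j|\le1$. The mean $\bar f(\sigma)$ over $\theta$ is thus convex and at most $C\sigma/\eta+O(1)$ at infinity. Hence $\bar f'\le C/\eta$.

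Let $\Psi(u)=\sum_{|i|\le R+3}\psi(u-i)$. Let $\rho$ be smooth and even, equal to $1$ on $[0,R]$, decreasing on $[R,R+1]$ and zero beyond. By periodicity,
$$\mathcal M:=\sum_{j=0}^{q-1}\iint\Psi(q\theta-j)\rho(\sigma/\eta)\,\Delta v_j=\int_0^1\!\!\int_{\mathbb R}\sum_{j\in\mathbb Z}v_j\,\big(q^2\Psi''\rho+\eta^{-2}\Psi\rho''\big)\,d\sigma\,d\theta.$$
Since $\sum_j\Psi''(q\theta-j)=0$, the first term involves only differences of the $v_j$, and is at most $C_Rq^2\eta\le C_R/\eta$. In the second term we replace $v_j$ by $f(\theta+i|\sigma|)$, at a cost $C_R/\eta$. What remains is a positive constant, depending on $R$, times
$$-\eta^{-1}\int_0^\infty\bar f'(\sigma)\rho'(\sigma/\eta)\,d\sigma\le C/\eta.$$
Thus $\mathcal M\le C_R/\eta$.

Finally, Jensen's formula writes each term of $T_R(\theta)$ as $\frac1{2\pi}\iint\log^+(R\eta/|z-\theta|)\,\Delta v_{j(\theta)}$. The kernel has integral at most $2R\eta$ in $\theta$. So the integral of each term is at most $C_R\eta\mathcal M\le C_R$. ∎

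Next we show that a real curve of small Riesz mass cannot be very close to the invariant directions in (3).

**Lemma 5.** *There are a rectangle $Q\subset\{\operatorname{Im}\zeta>R_0\}$ and a disc $D$ centred at $0$, whose interior contains $Q\cup[-1,1]$, with the following property. Let $M\in\mathcal K$, $\alpha\in\mathbb R$, and let $v$ be a real entire zero-free vector. Suppose that the Riesz mass of $\log|v|$ in $D$ is at most $\tau$, where $\tau\ge1$, and write $U^{-1}v=(v^+,v^-)$. Then*
$$\iint_Q\big|\log|v^\pm|-\log|v|\big|\le C\tau.$$

*Proof.* Write $\zeta=x+i\sigma$ and $Q=[-2L,2L]\times[Y,2Y]$, with $Y>R_0$ and $L$ to be chosen. On $D$ write $\log|v|=h-p$. The function $h-\log|v^-|$ is superharmonic and at least $-C$ where $\sigma>R_0$. By Harnack, it suffices to bound its infimum on $Q$ by $C\tau$.

Suppose that this infimum is at least $8\pi YJ$ for an integer $J\ge1$. Put
$$w=\log|M^{(-J)}v|-\log|v|.$$
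This function is even in $\sigma$, because $M$ and $v$ are real, and $|w|\le J(2\pi|\sigma|+C)$. On $Q$, (3) gives $w\le-2\pi J\sigma+CJ+p$. So $|w+2\pi J\sigma|\le CJ+p$ on $Q$.

Test against $\phi=\rho(x/L)\rho(\sigma/Y)$, where $\rho\ge0$ is a fixed smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Since $\log|M^{(-J)}v|$ is subharmonic,
$$-2\pi\tau\le\iint w\,\Delta\phi\le-4\pi JL\int\rho+CJ\Big(\frac LY+\frac{Y^2}L\Big)+C\iint_Qp.$$
Choose $Y$ large and then $L$ large. The right side is then at most $-J+C\tau$, so $J\le C\tau$. For $v^+$ use $M^{(J)}$. ∎

**Lemma 6.** *For $\xi\in\{e_1,e_2\}$, $n\ge1$ and $t>0$, the set of $\theta$ with*
$$\angle\big(Z(\theta+n\omega)A^{(n)}(\theta)\xi,\;Z(\theta+n\omega)\xi\big)\le e^{-t}$$
*has measure at most $C\big(1/(n\eta)+n\eta/t\big)$.*

*Proof.* We may assume that $n\eta$ is large. Put $\tau=cn\eta$, with $c$ small, and
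$$v=V_\theta\xi,\qquad v_*=V_{\theta+n\omega}\xi.$$
By Lemma 4, both vectors satisfy the mass bound of Lemma 5 outside a set of $\theta$ of measure $C/(n\eta)$. Fix $\theta$ outside this set, and write $\log|v|=h-p$ and $\log|v_*|=h_*-p_*$ on $D$.

With $J$ as in (7), let $P(\zeta)=\det\big(M^{(J)}(\pi\theta+\zeta)v(\zeta),v_*(\zeta)\big)$. Apply (3) at the phases $\pi\theta+\zeta$ and $\pi\theta+J\alpha+\zeta$. On $Q$ this gives
$$P=\lambda^{(J)}v^+v_*^--(\lambda^{(J)})^{-1}v^-v_*^+,\qquad|\lambda^{(J)}|\ge e^J.$$
By Lemma 5 there is $\zeta_*\in Q$ at which $p+p_*\le C\tau$ and $|v^+v_*^-|\ge e^{-C\tau}|v||v_*|$. Since $c$ is small, the first term of $P$ dominates at $\zeta_*$.

The subharmonic function $\log|P|-h-h_*$ is therefore at least $-C\tau$ at $\zeta_*$, and it is at most $CJ$ on $D$. By Harnack, its $L^1$ norm on $[-1,1]$ is at most $CJ$.

For $\zeta\in[-1,1]$, the angle in the statement, taken at $\theta+\eta\zeta$, is at least $e^{-CJ}|P|e^{-h-h_*}$. So it is at most $e^{-t}$ on a set of $\zeta$ of measure at most $CJ/t$. Now integrate over $\theta$. ∎

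It follows that orbits spend most of their time near the direction that $Z$ contracts most. Let $\mathcal F$ be the projective map of $(\omega,A)$. Identify lines with unit vectors, and put
$$S_t=\{(\theta,\ell):|Z(\theta)\ell|>e^{t-d(\theta)}\}.$$

**Lemma 7.** *Let $t\ge1$, $N=\lfloor t^{1/7}\rfloor$ and $\bar n=\lceil N^3/\eta\rceil$. There is $\mathcal B\subset\mathbb T$ with $|\mathcal B|\le C/N$ such that, for $\theta\notin\mathcal B$ and every $\ell$, at most two of the points $\mathcal F^{i\bar n}(\theta,\ell)$, $1\le i\le N$, lie in $S_t$.*

*Proof.* We may assume that $t$ is large. At each $\theta$, some $\xi\in\{e_1,e_2\}$ has $|Z\xi|\ge\|Z\|/\sqrt2$. A point of $S_t$ then satisfies $\angle(Z\ell,Z\xi)\le\sqrt2e^{-t}$.

If three of the points lie in $S_t$, then two of them, with indices $i<i'$, share the same $\xi$. Let $n=(i'-i)\bar n$, so that $N^3\le n\eta\le2N^4$. By (7), the angle of Lemma 6 at $\theta+i\bar n\omega$ is at most $e^{-t+CN^4}\le e^{-t/2}$. For each $(i,i',\xi)$ this confines $\theta$ to a set of measure $CN^{-3}$. ∎

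Every invariant probability measure $\mu$ projects to Lebesgue measure, so Lemma 7 gives
$$\mu(S_t)\le Ct^{-1/7}. \tag{11}$$
Take levels $k_0<\dots<k_r$ and an invariant measure at level $k_0$. By (8), its image under $(\theta,\ell)\mapsto(\pi\theta,Z\ell)$ is at most $C$ times an invariant measure at each later level. Apply (11) to every factor in (9), and use $|Z\ell|\ge e^{-d}$ for the product. This gives
$$d^{k_0,k_r}\ge\sum_{i<r}d^{k_i,k_{i+1}}\circ\pi^{k_0,k_i}-rt\quad\text{outside a set of measure }Crt^{-1/7}, \tag{12}$$
where $\pi^{k_0,k_0}$ is the identity.

It remains to prove that $d$ grows.

**Lemma 8.** *For all $K,\epsilon>0$ there is $m$, independent of $\omega$ and $a$, such that $|\{d^{k,l}\le K\}|\le\epsilon$ whenever $l-k\ge m$.*

*Proof.* By (12) with $r=2$, it suffices to obtain the inequality, for arbitrary $K$ and $\epsilon$, for *some* $l\in(k,k+m]$. Suppose instead that for every $m$ there are $\omega,a,k$ for which it fails for all these $l$.

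Let $\mu_\theta$ be the fibre measures of an invariant measure at level $k$. Let $(\phi_i)$ be dense in the unit ball of $C(\mathbb{RP}^1)$. For a step $(k,l)$ and an integer $R$, let $u_{i,R}(\theta)$ be the mean of $\theta\mapsto\int\phi_i\,d\mu_\theta$ over $[\theta,\theta+\eta/R]$, and put
$$E_R(\theta)=\sum_{i\le R}\int_{-R}^R|u_{i,R}(\theta+\eta s)-u_{i,R}(\theta)|^2\,ds.$$
In $\int_{\mathbb T}E_R$, the $n$th Fourier mode has weight at most $C_R\min(|n\eta|,|n\eta|^{-1})^2$. Since $\eta$ at least halves with each level, $\sum_l\int_{\mathbb T}E_R\le C_R$.

Sum over $R$ with weights $2^{-R}/C_R$ and use Lemma 4. Chebyshev's inequality then provides $l\in(k,k+m]$ and $\theta$ such that
$$d(\theta)\le K,\qquad T_R(\theta)\le C_R',\qquad E_R(\theta)\le C_R'/m\quad\text{for all }R,$$
with $C_R'$ independent of $m$.

Let $m\to\infty$ along a subsequence. By (10), $V_\theta$ converges to a real entire $V$ with $\det V=1$. The cocycles $(\alpha,M(\pi\theta+\cdot))$ converge to some $(\alpha,M)$ with $M\in\mathcal K$. The measures $d\zeta\otimes\mu_{\theta+\eta\zeta}$ converge weakly. Because $E_R(\theta)\to0$, their limit is $d\zeta\otimes\nu$ with $\nu$ independent of $\zeta$.

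The family $V(\zeta)\nu$ is $1$-periodic and invariant under $(\alpha,M)$. So for all real $\zeta$ the matrices
$$V(\zeta+1)^{-1}V(\zeta),\qquad V(\zeta+\alpha)^{-1}M(\zeta)V(\zeta)$$
preserve $\nu$.

If $\nu$ has atoms, these matrices permute the finitely many heaviest ones. By continuity, the permutations do not depend on $\zeta$. Let $\ell_0$ be one of these atoms. If $\nu$ has no atoms, its stabilizer is compact and fixes a nonreal point $\ell_0\in\mathbb{CP}^1$. In both cases $\ell(\zeta)=V(\zeta)\ell_0$ contradicts Lemma 2 for a suitable $N$. ∎

**Lemma 9.** *There are absolute constants $\gamma_0>0$ and $m_*$ such that the sets $G_l=\{d^{0,l}<\gamma_0l\}$ satisfy $\sum|G_l|^{1/2}<\infty$, where the sum is over $l=2^sm_*$, $s\ge0$.*

*Proof.* We first show that separated steps are nearly independent. Let $f\le m$, $l\ge k+2m$, and let $t$ exceed a large absolute constant. Then
$$\big|\{d^{k,k+m}\le f-2t\}\cap(\pi^{k,l})^{-1}E\big|\le C\,|\{d^{k,k+m}\le f\}|\,|E|+C/t. \tag{13}$$
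To see this, discard the set where $T_1>t$ for the step $(k,k+m)$. It has measure at most $C/t$. We have $\eta_l\le2^{-m}\eta_{k+m}$. So by (10), $d^{k,k+m}\le f$ within distance $\eta_l/\eta_k$ of any remaining point where $d^{k,k+m}\le f-2t$. Cover these points by intervals of length $\eta_l/\eta_k$, with overlap at most two, and apply (8) to the step $(k,l)$.

For $i\ge4$ define
$$m_{i+1}=2^im_i,\qquad f_{i+1}=(2^i-5)f_i,\qquad t_i=2^{-i}f_i,\qquad P_i=\sup_k|\{d^{k,k+m_i}\le f_i\}|,$$
with $f_4\le m_4$ to be chosen.

Split a step of length $m_{i+1}$ into $2^i$ blocks of length $m_i$. Call a block bad if its $d$ is at most $f_i-2t_i$. Unless two nonadjacent blocks are bad, at most two blocks are bad. Outside the exceptional set of (12), the whole step then has
$$d>(2^i-2)(f_i-2t_i)-2^it_i\ge f_{i+1}.$$
By (8), (12) and (13),
$$P_{i+1}\le C4^i\big(P_i^2+t_i^{-1/7}\big).$$

The $t_i$ grow faster than exponentially. Choose $\delta$ small, and then $f_4$ so large that $C4^it_i^{-1/7}\le\frac12\delta16^{-i-1}$ for all $i$. By Lemma 8, choose $m_*=m_4\ge f_4$ with $P_4\le\delta16^{-4}$. Induction gives $P_i\le\delta16^{-i}$. Also $\gamma_0=\frac12\inf_if_i/m_i$ is positive.

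Every $l=2^sm_*$ equals $2^rm_i$ for some $0\le r<i$. Applying (12) to $2^r$ blocks gives $d^{0,l}\ge2^r(f_i-t_i)\ge\gamma_0l$ outside a set of measure $C8^{-i}$. Finally, $\sum_ii\,8^{-i/2}<\infty$. ∎

We can now prove the Theorem. For (i) and (ii) we use the steps $(0,l)$ with $l=2^sm_*$, and take $t=\gamma_0l/2$. If $\theta\notin G_l$ and neither $(\theta,\ell)$ nor $(\theta,\ell')$ lies in $S_t$, then
$$\angle(\ell,\ell')=|\det(Z\ell,Z\ell')|\le e^{2t-2d(\theta)}\le e^{-\gamma_0l}. \tag{14}$$

*Proof of (i).* Invariant probability measures exist by compactness. Let $\mu$ be one. By (11), (14) and Lemma 9, letting $l\to\infty$ shows that $\mu_\theta\otimes\mu_\theta$ is carried by the diagonal for almost every $\theta$. So every $\mu$ is carried by a graph. The mean of two invariant measures is invariant, so $\mu$ is unique.

*Proof of (ii).* Let $\epsilon_l=|G_l\cup\mathcal B|$, with $\mathcal B$ from Lemma 7. Then $\sum\sqrt{\epsilon_l}<\infty$. By the maximal ergodic inequality and the Borel–Cantelli lemma, almost every $\theta_0$ satisfies, for all large $l$,
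$$\#\{n<T:\theta_n\in G_l\cup\mathcal B\}\le\sqrt{\epsilon_l}\,T\quad\text{for every }T.$$

Given a large $T$, take the largest $l=2^sm_*$ with $1/\eta_{2l}\le T$. Then $N\bar n\le2N^42^{-l}T=o(T)$. Summing Lemma 7 along an orbit over $\theta_0$ shows that it visits $S_t$ at most
$$(2/N+\sqrt{\epsilon_l})T+N\bar n=o(T)$$
times before time $T$. Apply this to the orbits of $y_0$ and of $y^*(\theta_0)$. By (14), they are within $e^{-\gamma_0l}$ of each other for all but $o(T)$ of the times $n<T$.

By maximality of $l$, we have $T<1/\eta_{4l}\le q_{4l+1}$, so $\kappa(n)\le\kappa(T)\le10l$. This proves the estimate with $\gamma=\gamma_0/10$. For almost every $\omega$, Lévy's theorem gives $\kappa(n)\sim(12\log2/\pi^2)\log n$, and this constant exceeds $1/2$.

*Proof of (iii).* Suppose that $y^*$ agrees almost everywhere on an interval with a continuous function. By invariance and minimality of the rotation, the support of $\mu$ is then a continuous invariant graph over all of $\mathbb T$. Twice the fibred rotation number therefore lies in $\mathbb Z+\omega\mathbb Z$. So does the integrated density of states, which is one minus this number [19]. It takes each value at most twice on $\Sigma$, so only countably many energies are concerned.

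If the graph is real analytic, the cocycle is analytically conjugate, up to sign, to a real triangular one. Its Lyapunov exponent on $\mathbb T+i\sigma$ is then constant for small $\sigma$. But this exponent vanishes at $\sigma=0$ [7], and it is at least $2\pi|\sigma|$ by Herman's subharmonicity bound [2].

*Proof of (iv).* Here $\kappa(n)$ is comparable to $\log n$, and the steps $(k,k+1)$ have $\eta\ge c(\omega)$. We claim that their matrices $B$ are uniformly bounded on $[0,1]$.

Suppose that they are unbounded along a sequence of steps. We may assume that $q,q'$ are constant and that all the other data converge. By the bound on $\mathcal M$ in Lemma 4, $\log\|B\|$ has bounded Riesz mass on every disc. On a large disc write $\log\|B\|=\operatorname{Re}g-p$, with $g$ holomorphic. A subsequence of $e^{-g}B$ converges to a limit that is not identically zero.

By Hurwitz's theorem, the determinant $\lim e^{-2g}$ is zero-free or vanishes identically. The first case would bound $B$, so the limit has rank one. Exhausting $\mathbb C$ by discs, its range defines a real holomorphic line field. By (5), this field is $1$-periodic and invariant under the limit of $(\omega,A)$. This contradicts Lemma 2 and proves the claim.

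By (9), it follows that $\|Z^{0,k}\|\le C(\omega)^k$. Choose $k\le1+\log_2n$ with $n\eta_k\le1$. Then (7) gives $\|A^{(n)}\|\le(2n)^{C(\omega)}$. Finally, $\angle(y_n,y_n')\ge\|A^{(n)}\|^{-2}\angle(y_0,y_0')$. ∎

In summary, the equivalence in [6] between SNA and spectral energies extends from $|b|>2$ to $|b|=2$, up to a countable set of energies. Off the spectrum the attractor is an analytic curve. On the spectrum there is no separate repellor, since a single graph carries the only invariant measure. The critical spectrum has zero measure [13], so these SNA do not persist in measure as the energy varies.

Two points are left open. We do not decide whether the graph is continuous at the countably many energies excluded in (iii). We also do not compute the optimal exponent, or decide when attraction holds along all times.

Localization plays no part, since the critical Harper operator has no eigenvalues [20]. The existence of the attractor needs no arithmetic condition either. The frequency enters only through $\kappa(n)$, the number of renormalization scales that an orbit has crossed by time $n$.

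**References**

[1] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

[2] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[3] G. Keller, Fund. Math. **151**, 139 (1996).

[4] K. Bjerklöv, *The dynamics of a class of quasi-periodic Schrödinger cocycles*, arXiv:1311.5394.

[5] G. Fuhrmann, M. Gröger and T. Jäger, *Non-smooth saddle-node bifurcations II: dimensions of strange attractors*, arXiv:1412.6054.

[6] À. Haro and J. Puig, *Strange nonchaotic attractors in Harper maps*, arXiv:nlin/0510073.

[7] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[8] S. Datta, T. Jäger, G. Keller and R. Ramaswamy, Nonlinearity **17**, 2315 (2004).

[9] Ph. Thieullen, J. Anal. Math. **73**, 19 (1997).

[10] *Invariant metrics and almost reducibility of analytic matrix cocycles*, arXiv:2612.42696.

[11] Y. Qu and P. Wang, *Almost sure lower bound for the Hausdorff dimension of the spectrum of critical AMO*, arXiv:2611.33930.

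[12] V. Buslaev and A. Fedotov, *On the difference equations with periodic coefficients*, arXiv:math-ph/0206020.

[13] A. Avila and R. Krikorian, Ann. of Math. **164**, 911 (2006).

[14] A. Fedotov and F. Sandomirskiy, *An exact renormalization formula for the Maryland model*, arXiv:1311.6930.

[15] A. Avila, Acta Math. **215**, 1 (2015).

[16] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[17] R. Johnson, J. Differential Equations **61**, 54 (1986).

[18] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[19] F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983).

[20] S. Jitomirskaya, Adv. Math. **392**, 107997 (2021).
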